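\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\back}{\backslash}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
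\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}

\begin{document}

\title[Special classes on the Borel--Serre boundary]
{The exact vanishing range of special cohomology classes on the Borel--Serre boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-compact arithmetic quotient for $\SO(p,q)$. Funke and Millson extended the theta series of genus $n$, which generates the special cycles on $X$, to the Borel--Serre compactification and computed its restriction to each face.

We determine exactly when the restricted classes vanish, for $q\geq2$ and all coefficient systems. On a face whose largest isotropic subspace has dimension $\ell$, the class vanishes at every level if and only if $2n>p-\ell$. On the entire boundary, it vanishes at every level if and only if $2n\geq p$. This is therefore the precise range in which the geometric theta lift factors through the full cohomology of $X$. We also obtain nonvanishing of the special cycles with no hypothesis on the $\Q$-rank.
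\end{abstract}

\maketitle

\section{Introduction}

The Weil representation produces explicit cohomology classes on arithmetic quotients of symmetric spaces, dual to totally geodesic cycles. When the quotient is not compact, one wants to know whether these classes can be seen at infinity. We find the exact range in which this happens for orthogonal groups.

\medskip

Let $V$ be a rational quadratic space of signature $(p,q)$, dimension $m$ and Witt index $r\geq1$. Let $D$ be the symmetric space of $G=\SO_0(V_\R)$, let $\G\subset G$ be a neat arithmetic subgroup, and put $X=\G\back D$. Fix $1\leq n\leq p$ and a partition $\la$ with $i(\la)\leq n$ nonzero parts. We write $\Sc_\la$ for the Schur functor, $\Sc_{[\la]}$ for its harmonic part, and $\varpi_n=(1,\dots,1)\in\Z^n$.

Let $\phi$ be a $\G$-invariant linear combination of characteristic functions of lattice cosets in $V^n$. We call $(\G,\phi)$ a \emph{level}. Extending work of Kudla and Millson \cite{KM2}, Funke and Millson \cite{FM1} attach to it a theta series $\theta_{n,[\la]}(\phi)$ with values in the closed $nq$-forms on $X$. Its class is a holomorphic Siegel modular form of genus $n$ with values in $H^{nq}(X,\Sc_{[\la]}(V_\C))$. The Fourier coefficients are classes of special cycles with coefficients, multiplied by powers of the Euler form $e_q$. This form is zero for odd $q$. We let
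\[
\calZ^n\subset H^{nq}(X,\Sc_{[\la]}(V_\C))
\]
be the span of all these coefficients, for fixed $\G$ and varying $\phi$.

In \cite{FM2} the same authors extend $\theta_{n,[\la]}(\phi)$ to the Borel--Serre compactification $\Xb$. (If $p=q=r$, one uses their ``big'' compactification.) A face $e'(P)$ of $\Xb$ belongs to a rational isotropic flag. Let $E$ be its largest member, $\ell=\dim E$, $W=E^\perp/E$ and $\la^W=\la+\ell\varpi_n$. Their main theorem says that
\begin{equation}\label{FMformula}
[\theta_{n,[\la]}(\phi)]\big|_{e'(P)}=\iota_P\big[\theta^W_{n,[\la^W]}(\widehat\phi)\big],
\end{equation}
where the theta series on the right belongs to $W$ and $\iota_P$ is injective. They deduce that \eqref{FMformula} vanishes for $n>\min(p,[m/2])-\ell$ if $\ell\geq2$, and for $n>\min(p-1,m-2-i(\la))$ if $\ell=1$. They also show that it is nonzero at some level if $\ell=q$ and $2n\leq p-q$.

For $q=1$ the question of vanishing is completely settled in \cite{FM2}. For $q\geq2$ a wide range is left open. For instance, if $\la=0$, these bounds give vanishing on all faces only in the top degree $n=p$. Moreover, \eqref{FMformula} does not determine the restriction to $\partial\Xb$, since a class may vanish on every face and not on their union. This does happen in $\calZ^n$, see Example~\ref{ghost}. Our main result answers both questions.

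\begin{theorem}\label{main}
Let $q\geq2$.
\begin{enumerate}
\item The restriction of $[\theta_{n,[\la]}(\phi)]$ to $e'(P)$ vanishes at every level if and only if $2n>p-\ell$.
\item The restriction of $[\theta_{n,[\la]}(\phi)]$ to the entire boundary $\partial\Xb$ vanishes at every level if and only if $2n\geq p$.
\end{enumerate}
\end{theorem}

Neither condition involves $\la$, $q$ or the $\Q$-rank. The proof replaces the theta series by better representatives. Let $\calL^a$ be the space of closed $aq$-forms on $X$ spanned by the Petersson products of the series $\theta_{a,[\la]}(\phi)$ with holomorphic cusp forms of genus $a$. For $\la=0$ put $\calL^0=\C$. Call a smooth form on $\Xb$ \emph{relative} if its pullback to every face is zero.

\begin{theorem}\label{reps}
Let $q\geq2$, and let $\G$ be arbitrary.
\begin{enumerate}
\item The space $\calZ^n$ is spanned by the classes of the forms
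\[
e_q^{\,n-a}\wedge\Lambda,\qquad\Lambda\in\calL^a,\quad i(\la)\leq a\leq n.
\]
These forms are smooth on $\Xb$.
\item For $a\leq n-2$ they are relative. For $a=n-1$ they are exact on every face. For $a=n$, a form which is exact on every face is rapidly decreasing, and a form which is exact on $X$ is zero.
\item If $2n\geq p$, they are all relative, except possibly when $q=r=2$, $p=2n$ and $a=n-1$.
\end{enumerate}
\end{theorem}

The exception is the middle degree of an even-dimensional orthogonal Shimura variety. There Theorem~\ref{main}(2) rests on a cancellation between different faces. We obtain it in Section~\ref{middle} from a residue theorem on the Siegel modular variety.

\medskip

{\it Vanishing at the boundary}. A stated motivation of \cite{FM2} is to extend the theta lift from compactly supported to ordinary cohomology, as Hirzebruch and Zagier \cite{HZ} did for Hilbert modular surfaces. By Poincar\'e duality, the image of $H_c^{nq}\to H^{nq}$ is the annihilator of the kernel of $H_c^{(p-n)q}\to H^{(p-n)q}$. So Theorem~\ref{main}(2) gives

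\begin{corollary}
For $q\geq2$ the following are equivalent.
\begin{enumerate}
\item $2n\geq p$.
\item At every level, each class in $\calZ^n$ is dual to a compact cycle.
\item At every level, the lift $\eta\mapsto\int_X\eta\wedge\theta_{n,[\la]}(\phi)$ factors through the natural map $H_c^{(p-n)q}(X,\Sc_{[\la]}(V_\C))\to H^{(p-n)q}(X,\Sc_{[\la]}(V_\C))$.
\end{enumerate}
\end{corollary}

{\it Nonvanishing on $X$}. Theorem~1.2 of \cite{FM2} gives $\calZ^n\neq0$ for some $\G$ when $r=q$ and $2n\leq p-q$. We remove the first hypothesis and weaken the second.

\begin{theorem}\label{nonvan}
Let $q\geq2$.
\begin{enumerate}
\item If $2n\leq\min(p,m-3)$, then $\calZ^n\neq0$ for some congruence subgroup $\G$.
\item For odd $q$ this is sharp: if $2n>p$, then $\calZ^n=0$ for all $\G$.
\item For even $q$, we also have $\calZ^n\neq0$ for some congruence subgroup if $n+i(\la)\leq p-2$, and $\calZ^n=0$ for all $\G$ if $n+i(\la)>p$.
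\end{enumerate}
\end{theorem}

Unlike Theorem~\ref{main}, this application is not complete. For even $q$ it leaves open cases with $2n\geq p$ and $n+i(\la)\in\{p-1,p\}$.

\medskip

{\it Related work}. Vanishing at the boundary was exploited by Funke and Millson for Hilbert modular surfaces \cite{FM3} and modular curves \cite{FM4}. For $q=2$, $\la=0$ and $2n>p$, it can also be deduced from the intersection cohomology of the Baily--Borel compactification. Most later work concerns toroidal compactifications, see \cite{BZe} and the survey \cite{GT}. Classes which vanish on all faces but not on the boundary are studied for $q=2$ in \cite{BM}.

The closest predecessor of Theorem~\ref{reps}(1) is due to Bruinier and Zuffetti \cite{BZu}. For $q=2$, $\la=0$ and $4n<p+2$, they use the Siegel $\Phi$-operator to match the Lefschetz decomposition of the theta class with its decomposition into Klingen Eisenstein series. We use the $\Phi$-operator in the same way, but need no Eisenstein series. The passage to harmonic polynomials comes from \cite{KV,Ho}. It was applied to these cocycles, together with their $\SL(q)$-invariance, by Bergeron, Millson and Moeglin \cite{BMM}. Harmonicity of the lifts goes back to \cite{KM1}, and Proposition~\ref{tower} is a geometric form of Rallis' tower property \cite{Ra}. For characteristic forms near the boundary compare \cite{GP}. Li \cite{Li} proved nonvanishing of cohomological theta lifts for $m$ large compared with $n$. Our argument instead adapts the principle of Burger and Sarnak \cite{BuS}, in the manner of Harris and Li \cite{HL}. The residue argument is suggested by Weissauer's work on holomorphic differential forms and the $\Phi$-operator \cite{We1,We2}.

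\section{Basic notations}

For the sake of induction, $V$ may be anisotropic or definite in the auxiliary statements below. We put
\[
\nu=\la+q\varpi_n,\qquad\kappa=\la+\tfrac m2\varpi_n.
\]
The space $W$ has signature $(p-\ell,q-\ell)$. Hence $\nu$ and $\kappa$ do not change when $(V,\la)$ is replaced by $(W,\la^W)$.

\subsection{Orthogonal symmetric spaces}

A base point of $D$ is a splitting $V_\R=V_+\oplus V_-$. We choose orthonormal bases $v_\alpha$ of $V_+$ and $v_\mu$ of $V_-$. The tangent space $\frakp=V_+\otimes V_-$ then has a basis $Y_{\alpha\mu}$, with dual basis $\omega_{\alpha\mu}$. We let $\GL(p)\times\GL(q)$ act on $\frakp_\C^*=\C^p\otimes\C^q$. Forms on $X$ with coefficients are viewed as equivariant functions on $\G\back G$. The coefficients carry the metric given by the majorant.

\subsection{Borel--Serre compactification}\label{charts}

Let $u_1,\dots,u_r$ be a basis of a maximal rational isotropic subspace, and let $E_j$ be the span of $u_1,\dots,u_j$. Choose a rational Witt decomposition and an adapted base point as in \cite[\S2]{FM2}. Then $D$ is parametrized by
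\[
g=\mathbf n\,\mathbf a\,h.
\]
Here $\mathbf n$ lies in the unipotent radical $N$ of the stabilizer of the flag $(E_j)$, the torus element $\mathbf a$ multiplies $u_j$ by $t_j>0$, and $h$ parametrizes the symmetric space of the anisotropic kernel. Put $s_j=t_{j+1}/t_j$ with $t_{r+1}=1$, so that $t_1^{-1}=s_1\cdots s_r$. Allowing $s_j\geq0$ gives a chart of the Borel--Serre enlargement (the big one if $p=q=r$), and these charts cover it. The closed face of $E_\ell$ is $s_\ell=0$.

On each root space of $N$, the operator $\operatorname{Ad}(\mathbf a)^{-1}$ is a monomial in the $s_j$. This monomial is divisible by $s_\ell$ exactly when the root space lies in the nilradical of the stabilizer of $E_\ell$.

Every cycle in $\partial\Xb$ is homologous to a sum of smooth simplices, each contained in one closed face of codimension one. Therefore a closed relative form has zero class on $\partial\Xb$.

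\subsection{Siegel modular forms}\label{siegel}

Let $G'=\Mp(2n,\R)$, and let $K'$ be the preimage of $\operatorname U(n)$. Write $\mathfrak g'_\C=\mathfrak k'_\C\oplus\frakp^+\oplus\frakp^-$, where $\frakp^+$ has a basis $X_{jk}$, $j\leq k$, of weights $\epsilon_j+\epsilon_k$. Let $A_\kappa$ be the irreducible $K'$-module of highest weight $\kappa$. A \emph{modular form} of weight $\kappa$ is a $K'$-map $w\mapsto F_w$ from $A_\kappa$ to the functions of moderate growth on $\G'\back G'$ which are killed by $\frakp^-$. Here $\G'$ is any congruence subgroup. Inner products are taken for the probability measure on $\G'\back G'$.

Let $y_1,\dots,y_n$ be the Jacobi coordinates of $\operatorname{Im}(g'i)$. On a Siegel set we have $1\ll y_1\ll\dots\ll y_n$, and the invariant measure is $\prod y_j^{-j-1}dy_j$ times Haar measure in the unipotent variables. Let $A_\kappa^0$ be the sum of the weight spaces with last coordinate $\kappa_n$. It is irreducible of highest weight $(\kappa_1,\dots,\kappa_{n-1})$ in genus $n-1$. Let $w^0$ be the projection of $w$ to $A^0_\kappa$. For $g'$ in the intersection of a Siegel set with the connected Borel subgroup, the Fourier expansion gives
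\begin{equation}\label{Phi}
F_w(g')=y_n^{\kappa_n/2}(\Phi F)_{w^0}(g'')+O(e^{-\varepsilon y_n}).
\end{equation}
Here $g''$ is the component of $g'$ in genus $n-1$, and $\Phi$ is the Siegel operator, see \cite{We1}.

The form $F$ is a cusp form if and only if $\Phi$ kills all its translates under $\Mp(2n,\Z)$. By \eqref{Phi}, a square-integrable form with $\kappa_n\geq n$ is a cusp form. In genus $0$ we regard constants as cusp forms.

\section{Special Schwartz forms and local vanishing}

\subsection{The Fock model}

We use the Fock model $\calF=\calF_+\otimes\calF_-$ of the Weil representation $\omega$, see \cite[Appendix]{FM1}. Here $\calF_+=\C[z_{\alpha j}]$ and $\calF_-=\C[z_{\mu j}]$, with $1\leq j\leq n$. We identify $\calF$ with the space of polynomial multiples of the Gaussian on $V_\R^n$. Put $r_{jk}=\sum_\alpha z_{\alpha j}z_{\alpha k}$. Up to a nonzero constant in front of each of the two summands,
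\begin{equation}\label{action}
\begin{aligned}
\omega(X_{jk})&=r_{jk}+\sum_\mu\partial_{\mu j}\partial_{\mu k},\\
\omega(\overline X_{jk})&=\sum_\alpha\partial_{\alpha j}\partial_{\alpha k}+\sum_\mu z_{\mu j}z_{\mu k},\\
\omega(Y_{\alpha\mu})&=\sum_kz_{\alpha k}z_{\mu k}+\sum_k\partial_{\alpha k}\partial_{\mu k}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{raising}
r_{jk}R\in\frakp^+\calF\quad\text{if $R\in\calF$ has degree at most $1$ in the variables $z_{\mu i}$.}
\end{equation}

Let $I\subset\calF_+$ be the ideal generated by the $r_{jk}$, so that $I\subset\frakp^+\calF$. Let $\calH\subset\calF_+$ be the space of harmonic polynomials, that is, the common kernel of the operators $\sum_\alpha\partial_{\alpha j}\partial_{\alpha k}$. By \cite{KV}, we have as $\Orth(p)\times\GL(n)$-modules
\begin{equation}\label{KV}
\calF_+=\calH\oplus I,\qquad\calH=\bigoplus_\sigma\Sc_{[\sigma]}(\C^p)\otimes\Sc_\sigma(\C^n).
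\end{equation}
The sum is over the partitions with at most $n$ rows whose first two columns have total length at most $p$.

\begin{lemma}\label{weights}
Let $\tau$ and $\sigma$ be partitions with at most $d$ and $d/2$ rows respectively. If
\[
|\sigma|>\sum_{j\leq d/2}(\tau_j-\tau_{d+1-j}),
\]
then every $\SO(d)$-map $\Sc_{[\sigma]}(\C^d)\to\Sc_\tau(\C^d)$ is zero.
\end{lemma}

\begin{proof}
A weight $\gamma$ of $\GL(d)$ restricts to the weight $(\gamma_j-\gamma_{d+1-j})_{j\leq d/2}$ of $\SO(d)$. The weights of $\Sc_\tau$ lie in the convex hull of the permutations of $\tau$. So the $\ell^1$-norms of their restrictions are bounded by the displayed sum. On the other hand, the highest weight of each $\SO(d)$-constituent of $\Sc_{[\sigma]}$ has $\ell^1$-norm $|\sigma|$.
\end{proof}

\subsection{The special Schwartz forms}

View $z=(z_{\alpha j})$ as a map $\C^n\to V_{+,\C}$. Up to a constant, the Schwartz forms of \cite[\S7]{FM2} are
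\[
\varphi_{nq,0}=\bigwedge_{j=1}^n\bigwedge_\mu\Big(\sum_\alpha z_{\alpha j}\,\omega_{\alpha\mu}\Big),\qquad
\varphi_{nq,\la}(w)=\varphi_{nq,0}\otimes z^{\otimes|\la|}(w),
\]
for $w\in\Sc_\la(\C^n)$. Harmonic projection of the coefficients gives $\varphi_{nq,[\la]}$. The coordinates of these forms are polynomials of $\GL(n)$-type $\nu$, and they define $K'$-maps $A_\kappa\to\calF$.

The Euler form $e_q$ is the value of the genus one form $\varphi_{q,0}$ at the vector $0$. It is zero for odd $q$, and $e_0=1$. For even $q$ it is a nonzero multiple of the Pfaffian of the curvature of the tautological bundle of negative $q$-planes \cite{KM2}.

Suppose that $2n\leq p$. By \eqref{KV}, the component of $\varphi_{nq,0}$ in $\calH$ takes values in an $\Orth(p)$-submodule
\[
M\simeq\Sc_{[q\varpi_n]}(\C^p)\quad\text{of}\quad\textstyle\bigwedge^{nq}\frakp_\C^*.
\]
Let $z^\circ$ be the matrix with columns $v_{2j-1}+iv_{2j}$. All $r_{jk}$ vanish at $z^\circ$, while $\varphi_{nq,\la}$ does not. Hence
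\begin{equation}\label{nonzero}
\varphi_{nq,\la}\not\equiv0\pmod I\qquad\text{if }2n\leq p.
\end{equation}

\begin{proposition}\label{local}
\begin{itemize}
\item[(i)] If $\nu_n\geq2$ and $2n>p$, then $\varphi_{nq,\la}\equiv0\pmod I$.
\item[(ii)] We have $\varphi_{nq,\la}\equiv\varphi_{nq,[\la]}\pmod I$.
\item[(iii)] The coordinates of $d^*\varphi_{nq,\la}$ lie in $\frakp^+\calF$.
\item[(iv)] If $q\geq2$ is even and $2n+k>p$, then $e_q^k\wedge\varphi_{nq,\la}\equiv0\pmod I$.
\item[(v)] If $q\geq2$ is even and $2n\leq p$, there is $C\neq0$ such that $e_q^{\,p-2n}\wedge\xi\wedge\bar\xi=C|\xi|^2\operatorname{vol}$ for all $\xi\in M$.
\end{itemize}
Parts (iv) and (v) also hold for $n=0$.
\end{proposition}

\begin{proof}
(i) The first two columns of $\nu$ have total length $2n$. So the type $\nu$ does not occur in $\calH$.

(ii) Every contraction of the tensor $z^{\otimes|\la|}(w)$ has coordinates in $I$. The non-harmonic part of a tensor is a linear function of its contractions.

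(iii) Let $\rho$ be the action on the coefficients, and let $\operatorname{int}$ denote interior multiplication. By \cite[II.2]{BW},
\[
d^*=\sum_{\alpha,\mu}\operatorname{int}(Y_{\alpha\mu})\otimes\big(\rho(Y_{\alpha\mu})-\omega(Y_{\alpha\mu})\big).
\]
On $\calF_+$, the operator $\omega(Y_{\alpha\mu})$ is a multiple of $\sum_kz_{\alpha k}z_{\mu k}$. The operator $\rho(Y_{\alpha\mu})$ sends the $k$-th column of $z$ to $z_{\alpha k}v_\mu$. So in each term the sum over $\alpha$ produces the factor $\sum_\alpha z_{\alpha k}\operatorname{int}(Y_{\alpha\mu})\varphi_{nq,0}$, which has coordinates in $I$. The other factors have degree at most $1$ in the $z_{\mu i}$. Now use \eqref{raising}.

(iv) We may take $\la=0$. By (i) we may assume $2n\leq p$, and for reasons of degree that $n+k\leq p$. We must show that $e_q^k\wedge M=0$. The values of $\varphi_{nq,0}$ are $\SL(q)$-invariant, and hence so are $M$ and $e_q$. By the skew Cauchy formula, the $\SL(q)$-invariants in $\bigwedge^{(n+k)q}(\C^p\otimes\C^q)$ form the module $\Sc_{q\varpi_{n+k}}(\C^p)$. For $\tau=q\varpi_{n+k}$, the sum in Lemma~\ref{weights} is at most $q(p-n-k)<qn$. So the $\SO(p)$-map $\xi\mapsto e_q^k\wedge\xi$ vanishes on $M$.

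(v) Both sides are $\Orth(p)$-invariant and $M$ is irreducible, so the identity holds with some $C$. Take $\xi=\varphi_{nq,0}(z^\circ)\in M$. Then $\xi\wedge\bar\xi$ is a nonzero multiple of the product of all $\omega_{\alpha\mu}$ with $\alpha\leq2n$. So it suffices to know that the top power of the Euler form for signature $(p-2n,q)$ is nonzero. This holds because the top power of the Euler class has degree $\pm2$ on the oriented Grassmannian.
\end{proof}

\section{Theta series and lifts of cusp forms}

For a Schwartz function $\Psi$ on $V^n_\R$ we put
\[
\theta(\Psi,\phi)(g',g)=\sum_{x\in V^n}\phi(x)\,(\omega(g')\Psi)(g^{-1}x).
\]
Applied to $\varphi_{nq,\la}$ and $\varphi_{nq,[\la]}$, this gives $\theta_{n,\la}(\phi)$ and $\theta_{n,[\la]}(\phi)$. Left translation by an element of $\Mp(2n,\Z)$ only replaces $\phi$ by another $\G$-invariant function.

\begin{theorem}[{\cite[Theorem 1.1]{FM1}}]\label{FMhol}
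The form $\theta_{n,[\la]}(\phi)$ is closed. Its class is a modular form of weight $\kappa$ with values in $H^{nq}(X,\Sc_{[\la]}(V_\C))$.
\end{theorem}

In \cite{FM1} it is assumed that $m\geq3$. The smaller spaces we meet are either definite, where the statement is classical, or have signature $(1,1)$ and $\la\neq0$, where the cohomology group is zero.

Thus $\calZ^n$ is the span of the values of the classes $[\theta_{n,[\la]}(\phi)]$. For a cusp form $f$ of weight $\kappa$ we set
\[
\Lambda(f,\phi)=\int_{\G'\back G'}\sum_w\theta_{n,[\la]}(\phi)_w\,\overline{f_w}\,dg',
\]
where $w$ runs through an orthonormal basis of $A_\kappa$. These forms span $\calL^n$.

\begin{lemma}\label{lifts}
The form $\Lambda(f,\phi)$ is unchanged if $\theta_{n,[\la]}$ is replaced by $\theta_{n,\la}$. It is closed and coclosed. Moreover:
\begin{itemize}
\item[(i)] If $\nu_n\geq2$ and $2n>p$, then $\calL^n=0$.
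\item[(ii)] If $q\geq2$ is even and $2n+k>p$, then $e_q^k\wedge\calL^n=0$.
\item[(iii)] If $2n\leq p$, the elements of $\calL^n$ take values in $M\otimes V_{+,\C}^{\otimes|\la|}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $f_w$ decreases rapidly and is killed by $\frakp^-$. Integration by parts shows that $\theta(\Psi,\phi)(\cdot,g)$ is orthogonal to $f_w$ for all $\Psi\in\frakp^+\calF$. Now apply Proposition~\ref{local} and the definition of $M$.
\end{proof}

\begin{lemma}\label{Philemma}
If $i(\la)=n$, then $\Phi[\theta_{n,[\la]}(\phi)]=0$. Otherwise
\[
\Phi[\theta_{n,[\la]}(\phi)]=\big[\theta_{n-1,[\la]}(\phi(\cdot,0))\wedge e_q\big].
\]
\end{lemma}

\begin{proof}
The torus element with coordinate $y_n$ sends $\Psi(x',x_n)$ to $y_n^{m/4}\Psi(x',\sqrt{y_n}\,x_n)$. As $y_n\to\infty$, the terms with $x_n\neq0$ decrease rapidly, locally uniformly on $D$. We have $\kappa_n/2=m/4+\la_n/2$. So by \eqref{Phi} the image under $\Phi$ is zero if $\la_n>0$. If $\la_n=0$, then $A_\kappa^0=\Sc_\la(\C^{n-1})$. For $w$ in this space, $\varphi_{nq,[\la]}(w)(x',0)=\varphi_{(n-1)q,[\la]}(w)(x')\wedge e_q$.
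\end{proof}

\begin{proposition}\label{decomp}
We have $\calZ^n=[\calL^n]+e_q\cup\calZ^{n-1}$, where the second summand is omitted if $i(\la)=n$. Consequently
\begin{equation}\label{sum}
\calZ^n=\sum_{a=i(\la)}^n\big[e_q^{\,n-a}\wedge\calL^a\big].
\end{equation}
\end{proposition}

\begin{proof}
The space $\calZ^n$ is finite-dimensional, so it contains integrals and limits of its elements. Hence it contains $[\calL^n]$ and, by Lemma~\ref{Philemma}, the second summand.

Conversely, let $\eta$ be a linear form on cohomology which kills both summands. Put $F_\phi=\eta[\theta_{n,[\la]}(\phi)]$. By Lemma~\ref{Philemma}, $\Phi F_\phi=0$ for all $\phi$. The family of the $F_\phi$ is stable under $\Mp(2n,\Z)$, so each $F_\phi$ is a cusp form. But then
\[
\|F_\phi\|^2=\eta[\Lambda(F_\phi,\phi)]=0.
\]
So $\eta$ kills $\calZ^n$.
\end{proof}

\section{The global restriction}

\subsection{Restriction of the lifts}

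Let $P$, $E$ and $W$ be as in the introduction. Let $\G_W$ be the image of $\G\cap P$ in $\SO(W)$, and let $X_W=\G_W\back D_W$. Regard $\phi$ as a function on the finite adeles and put
\[
\widehat\phi(y)=\int_{E(\mathbb A_f)^n}\phi(y+u)\,du,\qquad y\in W^n.
\]
For a lattice coset $\calL$ this is, up to a volume factor, the characteristic function of the set $\widehat\calL_W$ of \cite{FM2}. Using a Witt decomposition, one sees that every linear combination of lattice cosets in $W^n$ is of the form $\widehat\phi$ at some level.

In \cite[\S\S6, 9]{FM2} a map $\iota_P$ is defined from forms on $X_W$ to forms on $e'(P)$. It sends $\beta\otimes w$ to $\beta\wedge\tau(w)$, where $\tau(w)$ is an invariant $n\ell$-form with coefficients on the unipotent radical, depending linearly on $w$. In particular, $\iota_P$ commutes with multiplication by scalar forms on $X_W$.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 9.7, \S10]{FM2}}]\label{FMres}
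The forms $\theta_{n,\la}(\phi)$ and $\theta_{n,[\la]}(\phi)$ are smooth on $\Xb$. The pullback of the first to $e'(P)$ is $\iota_P\theta^W_{n,\la^W}(\widehat\phi)$. The map $\iota_P$ induces an injection
\[
H^{n(q-\ell)}(X_W,\Sc_{[\la^W]}(W_\C))\hookrightarrow H^{nq}(e'(P),\Sc_{[\la]}(V_\C)),
\]
and \eqref{FMformula} holds.
\end{theorem}

To integrate this against a cusp form, we need uniformity in $g'$. In a chart of Section~\ref{charts}, let $\theta^1$ be the restriction of $\theta_{n,\la}(\phi)$ to the face $s_1=0$, pulled back by the projection which forgets $s_1$.

\begin{lemma}\label{uniform}
Fix a compact subset of the chart, a coordinate derivative, and $B>0$. There is $B'$ such that this derivative of $\theta_{n,\la}(\phi)-\theta^1$ is $O(\|g'\|^{B'}t_1^{-B})$ on that subset. Consequently, every $C^k$-norm of $\theta_{n,\la}(\phi)$ on $\Xb$ grows at most polynomially in $g'$.
\end{lemma}

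\begin{proof}
A derivative of a coordinate of $\theta_{n,\la}(\phi)$ is a finite sum of series $\theta(\Psi,\phi)(g',g)$, multiplied by Laurent polynomials in the $s_j$ with smooth coefficients. On the compact set, $s_j^{-1}\ll t_1$ and $\|g\|\ll t_1$.

We have $gu_1=t_1u_1$. So the terms with $x\notin(E_1^\perp)^n$ satisfy $\|g^{-1}x\|\gg t_1$. To the other terms we apply Poisson summation along $E_1^n$. For a nonzero frequency, the partial Fourier transform of $\omega(g')\Psi$ is evaluated at a point of norm $\gg t_1$. Both kinds of terms therefore contribute $O(t_1^{-B})$ times a Schwartz seminorm of $\omega(g')\Psi$. Such a seminorm grows polynomially in $g'$. The terms of frequency zero add up to $\theta^1$; this is the computation in \cite[\S9.2]{FM2}.

Since $\theta^1$ comes from the theta series for $E_1^\perp/E_1$, the last assertion follows by induction on $r$.
\end{proof}

\begin{proposition}\label{tower}
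Assume $\nu_n\geq2$. Let $\Lambda=\sum\Lambda(f_i,\phi_i)\in\calL^n$, and let $\Lambda^W=\sum\Lambda(f_i,\widehat\phi_i)$ be the corresponding lift for $(W,\la^W)$.
\begin{itemize}
\item[(i)] The form $\Lambda$ is smooth on $\Xb$, and its pullback to $e'(P)$ is $\iota_P\Lambda^W$.
\item[(ii)] If $\Lambda$ is exact on every face, it vanishes to infinite order along $\partial\Xb$.
\item[(iii)] If $\Lambda$ is exact on $X$, then $\Lambda=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{uniform}, the integrals of $\theta_{n,\la}$ against cusp forms converge in $C^\infty(\Xb)$. So (i) follows from Theorem~\ref{FMres} and the first sentence of Lemma~\ref{lifts}.

We prove (ii) and (iii) together by induction on $r$. By Lemma~\ref{lifts}(i) we may assume $2n\leq p$. For $r=0$, part (ii) is empty. Suppose that $\Lambda$ is exact on every face. Then each $\Lambda^W$ is exact, since $\iota_P$ is injective on cohomology. By induction $\Lambda^W=0$. Integrating the estimate of Lemma~\ref{uniform} now gives (ii).

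If $\Lambda$ is exact on $X$, then $\Lambda=d\beta$ with $\beta$ smooth on $\Xb$. By (ii), $\Lambda$ vanishes to infinite order along the boundary. So does $*\overline\Lambda$, because the metrics grow only polynomially in $t_1$. This form is closed by Lemma~\ref{lifts}. Stokes' theorem gives $\|\Lambda\|^2=\int_Xd\beta\wedge*\overline\Lambda=0$.
\end{proof}

\subsection{Restriction of the Euler form}

\begin{lemma}\label{euler}
Let $q$ be even. The form $e_q$ is smooth on $\Xb$. Its pullback to the face of an isotropic subspace $E$ of dimension $\ell$ is zero if $\ell$ is odd. If $\ell$ is even, the pullback is $\epsilon_E\wedge e_{q-\ell}$. Here $e_{q-\ell}$ is the Euler form of $W$, and $\epsilon_E$ is an $\ell$-form on the symmetric space of $\SL(E)$ with $\epsilon_E^2=0$. In particular, $e_q^2$ is relative.
\end{lemma}

\begin{proof}
Trivialize the tautological bundle by the section $g=\mathbf n\mathbf ah$. Its connection form is the $\mathfrak{so}(q)$-component of
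\[
g^{-1}dg=\operatorname{Ad}(\mathbf ah)^{-1}(\mathbf n^{-1}d\mathbf n)+\mathbf a^{-1}d\mathbf a+h^{-1}dh.
\]
The middle term lies in $\frakp$ and does not contribute. The first term is polynomial in the $s_j$. Hence the connection, and with it $e_q$, extends smoothly to the chart.

At $s_\ell=0$ the nilradical of the stabilizer of $E=E_\ell$ drops out. What remains takes values in $\mathfrak{so}(\ell)\oplus\mathfrak{so}(q-\ell)$. It is the direct sum of the invariant connections for $\SL(E)$ and $\SO(W)$. So the Pfaffian is zero for odd $\ell$, and for even $\ell$ it is the product of the two Pfaffians.

The curvature of the first summand is $R=-\vartheta\wedge\vartheta$, where $\vartheta$ is a symmetric matrix of $1$-forms. Moving one factor cyclically shows that $\operatorname{tr}\vartheta^{2k}=0$ for all $k\geq1$. By Newton's identities $\det R=0$. Since $\epsilon_E^2$ is a multiple of $\det R$, it vanishes.
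\end{proof}

\subsection{Vanishing}\label{vanishing}

Let $q\geq2$. Since $i(\la^W)=n$, Proposition~\ref{decomp} shows that the values of $[\theta^W_{n,[\la^W]}(\widehat\phi)]$ are classes of lifts of cusp forms of genus $n$. By Lemma~\ref{lifts}(i) these are zero if $2n>p-\ell$. With \eqref{FMformula} this proves the vanishing in Theorem~\ref{main}(1).

\begin{proof}[Proof of Theorem~\ref{reps}]
Part (1) follows from \eqref{sum}, Proposition~\ref{tower}(i) and Lemma~\ref{euler}.

In part (2), the case $a\leq n-2$ follows from Lemma~\ref{euler}, and the case $a=n$ is Proposition~\ref{tower}. For $a=n-1$, the class is a combination of values of the forms $\Phi[\theta_{n,[\la]}(\phi)]$. By \eqref{FMformula} these restrict on $e'(P)$ to $\iota_P\Phi[\theta^W_{n,[\la^W]}(\widehat\phi)]$, which is zero by Lemma~\ref{Philemma}.

For part (3), let $2n\geq p$. By continuity it suffices to consider the face of a single subspace $E$, of dimension $\ell\geq1$. If $a=n$, then $2n>p-\ell$, so $\Lambda^W=0$. There remains $a=n-1$ with $q$ even. By Lemma~\ref{euler} we may assume that $\ell$ is even, and the pullback is
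\[
\epsilon_E\wedge\iota_P\big(e_{q-\ell}\wedge\Lambda^W\big).
\]
If $\ell<q$, this vanishes by Lemma~\ref{lifts}(ii), because $2a+1\geq p-1>p-\ell$. If $\ell=q$, it vanishes by Lemma~\ref{lifts}(i) as soon as $2n-2>p-q$. This inequality fails only for $q=2$ and $p=2n$, and then $r=\ell=2$.
\end{proof}

This proves the vanishing in Theorem~\ref{main}(2), apart from the exceptional case, which is Proposition~\ref{exceptional}. The next example shows that it is not a formal consequence of Theorem~\ref{main}(1).

\begin{example}\label{ghost}
Let $q=r=2$ and $p\geq3$. The class $[e_2]\in\calZ^1$ vanishes on each face by Theorem~\ref{reps}(2). For an isotropic plane $E$, the subgroup $\SL(E)$ maps a modular curve $Y$, with its boundary circles, to the closed face of $E$. Each circle lies in a torus fibre of the closed face of a line $E_1$. The real homology $H_1$ of this fibre is $(E_1^\perp/E_1)_\R$, which has no coinvariants under the monodromy. So the circle bounds rationally in that face. Capping off $Y$ gives a $2$-cycle in $\partial\Xb$. By Lemma~\ref{euler}, the period of $e_2$ over it is $\int_Y\epsilon_E\neq0$.
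\end{example}

\section{Nonvanishing}

The sharpness of Theorem~\ref{main} will follow from

\begin{proposition}\label{exist}
Assume $\nu_n\geq2$, $2n\leq p$ and $\kappa_n>n+1$. Then $\Lambda(f,\phi)\neq0$ for some cusp form $f$ at some level $(\G,\phi)$.
\end{proposition}

The proof takes three lemmas. Let $X_b$ be an orthonormal basis of $\frakp^+$. For a smooth vector $u$ in a unitary representation of $G'$, put
\[
\mathcal E(u)=\sum_b\|\overline X_bu\|^2.
\]

\begin{lemma}\label{gap}
Let $\kappa_n>n+1$. There is $\delta>0$, independent of $\G'$, with the following property. If $u\in L^2(\G'\back G')$ is a smooth vector of $K'$-type $\kappa$, and $u^{\rm hol}$ is its orthogonal projection to the span of the functions $f_w$ with $f$ a cusp form of weight $\kappa$, then $\delta\|u-u^{\rm hol}\|^2\leq\mathcal E(u)$.
\end{lemma}

\begin{proof}
This is a form of Parthasarathy's inequality. Let $\Box=-\sum X_b\overline X_b$, so that $\langle\Box u,u\rangle=\mathcal E(u)$. With suitable normalizations, the Casimir operator acts on vectors of $K'$-type $\sigma$ by
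\[
\Omega=\gamma(\sigma)-\Box,\qquad\gamma(\sigma)=\sum_j\big((\sigma_j-j)^2-j^2\big).
\]
In particular, $\Omega\leq\gamma(\sigma)$ on such vectors. The types occurring in $\overline X_bu$ have the form $\sigma=\kappa-\epsilon_j-\epsilon_k$. Since $\kappa_j-j>1$ for all $j$, there is $\delta>0$ with $\gamma(\sigma)\leq\gamma(\kappa)-\delta$ for all of them. Therefore
\[
\gamma(\kappa)\mathcal E(u)-\|\Box u\|^2=\sum_b\langle\Omega\overline X_bu,\overline X_bu\rangle\leq(\gamma(\kappa)-\delta)\,\mathcal E(u).
\]
So $\Box^2\geq\delta\Box\geq0$ on the type $\kappa$. The operator $\Box$ is essentially self-adjoint there, because $\Omega$ is \cite{NS}. Hence its spectrum lies in $\{0\}\cup[\delta,\infty)$. Its kernel comes from square-integrable holomorphic forms, and these are cusp forms by Section~\ref{siegel}.
\end{proof}

Choose the base point so that $V_+$ and $V_-$ are rational. By \eqref{nonzero}, some coordinate of the component of $\varphi_{nq,\la}$ in $\calH$ is a nonzero $K'$-map $A_\kappa\to\calH\otimes1\subset\calF$. Let $R\otimes1\neq0$ be in its image. Regard $\calF_+$ as the Weil representation of $V_+$, and let $\Pi\subset\calF_+$ be the $(\mathfrak g',K')$-module generated by $R$. It is unitary and generated by a lowest $K'$-type, of weight $\kappa+\frac q2\varpi_n$. So it is irreducible.

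\begin{lemma}\label{approx}
There are vectors $\psi^J\in\Pi\otimes\calF_-$ of $K'$-type $\kappa$ such that $\langle R\otimes1,\psi^J\rangle=\|R\|^2$ and $\mathcal E(\psi^J)\to0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
The vector $1\in\calF_-$ generates the complex conjugate of the unitary lowest weight module $\Pi_0$ of scalar weight $q/2$. Realize the completions of $\Pi$ and $\Pi_0$ as Hilbert spaces of holomorphic sections of homogeneous bundles on the bounded model of Siegel space. The $K'$-finite vectors are polynomials, and the lowest $K'$-types are the constants. By \cite{HC}, for a weight with last entry greater than $n$, this Hilbert space is the space of all square-integrable holomorphic sections. This applies to $\Pi$ and to the weight $\kappa$.

Let $b_0=1,b_1,\dots$ be an orthonormal basis of $\Pi_0$ consisting of homogeneous polynomials. The sum of the pointwise norms $\sum|b_i|^2$ is a $G'$-invariant function, hence a constant. Therefore
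\[
s\mapsto\sum_isb_i\otimes\overline{b_i}
\]
is a multiple of an isometry from the square-integrable holomorphic sections of weight $\kappa$ to the completion of $\Pi\otimes\overline{\Pi_0}$. It is $G'$-equivariant, since it assigns to $s$ the operator of multiplication by $s$.

Take for $s$ the constant section with $sb_0=R$. Its image $\psi$ has type $\kappa$ and is killed by $\frakp^-$. Write $\psi=\sum_k\psi_k$, where $\psi_k$ collects the terms with $\deg b_i=k$. Each $\psi_k$ has type $\kappa$, and $\psi_0=R\otimes1$.

Let $\overline X'$ and $\overline X''$ be the actions of $\overline X\in\frakp^-$ on the two tensor factors. Then $\overline X'\psi_0=0$ and $\overline X'\psi_{k+1}=-\overline X''\psi_k$. By \eqref{action}, $\overline X''$ is multiplication by a quadratic polynomial in Fock space, so $\|\overline X''\psi_k\|\ll(k+1)\|\psi_k\|$. Let $c_k$ be $1$ for $k\leq J$, zero for $k\geq2J$, and linear in between. Put $\psi^J=\sum c_k\psi_k$. Then
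\[
\|\overline X\psi^J\|^2=\sum_k(c_k-c_{k+1})^2\|\overline X''\psi_k\|^2\ll\sum_{k\geq J}\|\psi_k\|^2\longrightarrow0.\qedhere
\]
\end{proof}

As a Schwartz function, $R$ is a multiple of $R(x)$ times the Gaussian. Choose a rational $x_0$ with $R(x_0)\neq0$, and let $\phi_+$ be the characteristic function of a sufficiently sparse lattice coset through $x_0$. Then $\theta(R,\phi_+)\neq0$. It is cuspidal, because $\nu_n>0$ forces $R$ and its $K'$-translates to vanish on tuples of rank less than $n$. By Schur's lemma we can scale $\phi_+$ so that $u\mapsto\theta(u,\phi_+)$ is an isometry of $\Pi$ into the cuspidal functions on some $\G'\back G'$.

Let $L\subset V_-$ be an even lattice and $L_k=kL$. Let $d_k$ be the covolume of $(L_k^\#)^n$, where $\#$ denotes the dual lattice. For $\psi\in\Pi\otimes\calF_-$ define the vector of functions on $G'$
\[
\Theta_k(\psi)=d_k^{1/2}\Big(\theta\big(\psi,\phi_+\otimes1_{L_k^n+h}\big)(\cdot,1)\Big)_{h\in(L_k^\#/L_k)^n}.
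\]
The map $\Theta_k$ is $(\mathfrak g',K')$-equivariant, and its values decrease rapidly.

\begin{lemma}\label{limit}
We have $\langle\Theta_k\psi,\Theta_k\psi'\rangle\to\langle\psi,\psi'\rangle$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi=u\otimes\Psi$ and $\psi'=u'\otimes\Psi'$. The inner product is the integral of $\theta(u,\phi_+)\overline{\theta(u',\phi_+)}\,S_k$, where
\[
S_k(g')=d_k\sum_{x\in(L_k^\#)^n}\ \sum_{l\in L_k^n}(\omega(g')\Psi)(x+l)\,\overline{(\omega(g')\Psi')(x)}.
\]
The function $S_k$ is invariant under $\Mp(2n,\Z)$, since the finite Weil representation is unitary. So we may integrate over a fixed quotient $\G'\back G'$. The terms with $l=0$ form a Riemann sum for $\langle\Psi,\Psi'\rangle$, and the sum of the others tends to zero. Moreover, $S_k$ is bounded by Schwartz seminorms uniformly in $k$, hence by a fixed power of $\|g'\|$. The lemma follows by dominated convergence.
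\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Suppose that all $\Lambda(f,\phi)$ vanish at the base point. By Schur orthogonality, each $\theta(R\otimes1,\phi)(\cdot,1)$ is then orthogonal to all $f_w$. Lemma~\ref{gap}, applied to the components of $\Theta_k\psi^J$, gives
\[
\delta\,|\langle\Theta_k(R\otimes1),\Theta_k\psi^J\rangle|^2\leq\|\Theta_k(R\otimes1)\|^2\,\mathcal E(\Theta_k\psi^J).
\]
Let $k\to\infty$. By Lemma~\ref{limit} we obtain $\delta\|R\|^2\leq\mathcal E(\psi^J)$ for all $J$. This contradicts Lemma~\ref{approx}.
\end{proof}

\begin{proof}[Proof of the nonvanishing in Theorem~\ref{main}]
Let $q\geq2$ and $2n\leq p-\ell$. Then $m\geq2n+3$, so $\kappa_n>n+1$. Proposition~\ref{exist} applies to $(W,\la^W)$. It gives a nonzero lift, which we can write as $\Lambda(f,\widehat\phi)$. Let $\G$ be a neat congruence subgroup fixing $\phi$. By Proposition~\ref{tower}(iii) the lift is not exact on $X_W$. So $[\theta^W_{n,[\la^W]}(\widehat\phi)]\neq0$, and the restriction \eqref{FMformula} is nonzero. This completes part (1). If $2n<p$, taking $\ell=1$ gives the nonvanishing in part (2).
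\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonvan}]
Part (1) follows from Propositions~\ref{exist} and \ref{tower}(iii). For odd $q$ we have $\calZ^n=[\calL^n]$ by \eqref{sum}, and Lemma~\ref{lifts}(i) gives (2).

Let $q$ be even. By Lemma~\ref{lifts}(ii), the terms of \eqref{sum} with $n+a>p$ vanish. So $\calZ^n=0$ if $n+i(\la)>p$.

Now put $a=i(\la)$ and suppose $n+a\leq p-2$. Then $2a\leq p-2$. For a suitable congruence subgroup there is $0\neq\Lambda\in\calL^a$, by Proposition~\ref{exist} if $a>0$. The form $e_q^{\,p-n-a}\wedge\overline\Lambda$ is closed, and it is relative by Lemma~\ref{euler}. Pair the coefficients by the bilinear form of $V$, which is positive on $V_+$. Lemma~\ref{lifts}(iii) and Proposition~\ref{local}(v) give
\[
\int_X\big(e_q^{\,n-a}\wedge\Lambda\big)\wedge\big(e_q^{\,p-n-a}\wedge\overline\Lambda\big)=C\|\Lambda\|^2\neq0.
\]
By Stokes' theorem on $\Xb$, the class $[e_q^{\,n-a}\wedge\Lambda]\in\calZ^n$ is nonzero.
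\end{proof}

\section{The middle degree in signature $(2n,2)$}\label{middle}

\subsection{A residue theorem}

Fix integers $k_1\geq\dots\geq k_{n-1}\geq n+1$, and put
\[
\kappa^\pm=(k_1,\dots,k_{n-1},n\pm1).
\]
By Pieri's rule there is a $K'$-embedding
\[
\jmath:A_{\kappa^+}\to\frakp^+\otimes A_{\kappa^-},\qquad\jmath(w)=\sum_{j\leq k}X_{jk}\otimes\jmath_{jk}(w).
\]
A highest weight vector in the target has a nonzero component along the highest weight vector of $A_{\kappa^-}$. Since $\kappa^+-\kappa^-=2\epsilon_n$, it follows that $\jmath_{nn}$ is nonzero on the highest weight vector of $A_{\kappa^+}$. Hence $\jmath_{nn}$ restricts to an isomorphism $A^0_{\kappa^+}\to A^0_{\kappa^-}$ of irreducible $\operatorname U(n-1)$-modules.

\begin{lemma}\label{residue}
Let $F^\pm$ be modular forms of weights $\kappa^\pm$ with values in a finite-dimensional Hilbert space. Suppose that they transform under $\Sp(2n,\Z)$ by the same unitary representation, that $\Phi F^-$ is a cusp form, and that
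\begin{equation}\label{closed}
\sum_{j\leq k}X_{jk}F^-_{\jmath_{jk}(w)}=0\qquad\text{for all }w\in A_{\kappa^+}.
\end{equation}
Then $\langle\Phi F^-,\Phi F^+\rangle=0$.
\end{lemma}

For $n=1$ this says that the residues of a form of weight $2$ add up to zero.

\begin{proof}
Let $H(g')^{-1}$ be the squared length of a shortest nonzero vector in $\Z^{2n}g'$. The function $\log H$ is proper and Lipschitz on $\Sp(2n,\Z)\back\Sp(2n,\R)$, and it is right $K'$-invariant. The last standard basis vector $x_0$ satisfies $\|x_0g'\|^2=y_n^{-1}$. On a Siegel set we have $H\asymp y_n$. If $y_n/y_{n-1}$ is large, where $y_0=1$, then $\pm x_0$ are the only shortest vectors. In that region $H=y_n$, and points are identified only by the stabilizer of $\pm x_0$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi_T=\chi(\log H-T)$. Pair \eqref{closed} with $\chi_TF_w^+$, sum over an orthonormal basis, and integrate by parts. Since $\frakp^-$ kills $F^+$, we obtain
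\begin{equation}\label{flux}
\int\sum_w\sum_{j\leq k}(X_{jk}\chi_T)\,\big\langle F^-_{\jmath_{jk}(w)},F^+_w\big\rangle\,dg'=0.
\end{equation}
The integrand is right $K'$-invariant, so we evaluate it on the Borel subgroup. The functions $X_{jk}\chi_T$ are uniformly bounded and supported where $y_n\asymp e^T$. By \eqref{Phi} and the cuspidality of $\Phi F^-$,
\[
|F^-|\,|F^+|\ll y_n^{\,n}\,e^{-\varepsilon y_{n-1}}.
\]
The measure contains the factor $y_n^{-n-1}dy_n$. So the region $y_{n-1}>B$ contributes $O(e^{-\varepsilon B})$, uniformly in $T$.

In the region $y_{n-1}\leq B$ we have $H=y_n$ for large $T$. At a point of the Borel subgroup, $x_0g'$ is a multiple of $x_0$. So the derivative of $\log y_n$ there is a fixed nonzero $\operatorname U(n-1)$-invariant linear form on $\frakp^+$. It vanishes on every $X_{jk}$ except $X_{nn}$. By \eqref{Phi} and Schur's lemma for $\jmath_{nn}$, the integrand is therefore
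\[
C\,\chi'(\log y_n-T)\,y_n^{\,n}\,\big\langle\Phi F^-(g''),\Phi F^+(g'')\big\rangle+O(e^{-\varepsilon y_n})
\]
with $C\neq0$. The integral over the unipotent radical of the stabilizer of $x_0$ is a positive constant, and $\int\chi'(\log y_n-T)\,dy_n/y_n=-1$. Letting first $T$ and then $B$ tend to infinity in \eqref{flux} proves the lemma.
\end{proof}

\subsection{Vanishing on the boundary}

\begin{proposition}\label{exceptional}
Let $q=r=2$, $p=2n$ and $a=n-1\geq i(\la)$. For every $\Lambda\in\calL^a$, the class of $e_2\wedge\Lambda$ vanishes on $\partial\Xb$.
\end{proposition}

\begin{proof}
Pullback to a finite cover is injective on the cohomology of the boundary. So we may assume that $\G$ preserves an even lattice $L\subset V$ and acts trivially on $\Delta=L^\#/L$. We may also assume that $\Lambda=\Lambda(f,\phi_h)$, where $\phi_h$ is the characteristic function of $L^a+h$ for some $h\in\Delta^a$. We use the same notation in genus $n$.

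Let $\eta$ be a $2n$-cycle in $\partial\Xb$ with coefficients in the dual of $\Sc_{[\la]}(V_\C)$, written as in Section~\ref{charts}. We must show that $\int_\eta e_2\wedge\Lambda=0$. Put
\[
F^+=\Big(\int_\eta\theta_{n,[\la]}(\phi_{(h,h_n)})\Big)_{(h,h_n)\in\Delta^n},\qquad
b_h=\int_\eta e_2\wedge\theta_{a,[\la]}(\phi_h).
\]
By Theorem~\ref{FMhol}, $F^+$ is a modular form of weight $\kappa^+$, with $k_j=\la_j+n+1$. It transforms under $\Sp(2n,\Z)$ by the finite Weil representation of $L$. By Lemma~\ref{Philemma},
\begin{equation}\label{PhiFplus}
(\Phi F^+)_{(h,0)}=b_h,\qquad(\Phi F^+)_{(h,h_n)}=0\quad\text{for }h_n\neq0.
\end{equation}

We compute $b_h$ face by face. By Lemma~\ref{euler}, only the faces of finitely many isotropic planes $E$ contribute. For these, $W=E^\perp/E$ is positive definite of dimension $2a$, and $X_W$ is a point. Put $\sigma=\la+2\varpi_a$. Normalize the measure defining $\widehat\phi$ so that the closure of $L\cap E$ has volume one. By Theorem~\ref{FMres} there are linear forms $\alpha_E$ on $\Sc_\sigma(W_\C)$, independent of $h$, such that
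\[
b_h=\sum_E\alpha_E\big(\theta^W_{a,\sigma}(\widehat\phi_h)\big).
\]
With the same linear forms we define, in genus $a$ and in genus $n$,
\[
c_h=\sum_E\alpha_E\big(\theta^W_{a,[\sigma]}(\widehat\phi_h)\big),\qquad
F^-_{(h,h_n)}=\sum_E\alpha_E\big(\theta^W_{n,[\sigma]}(\widehat\phi_{(h,h_n)})\big).
\]
These are positive definite theta series with harmonic coefficients, hence modular forms. The $c_h$ are cusp forms because $i(\sigma)=a$. By Proposition~\ref{local}(ii),
\begin{equation}\label{orth}
\langle b_h,f'\rangle=\langle c_h,f'\rangle\qquad\text{for all cusp forms }f'.
\end{equation}
The form $F^-$ has weight $\sigma+a\varpi_n=\kappa^-$. By Lemma~\ref{Philemma}, $\Phi F^-$ is a cusp form and $(\Phi F^-)_{(h,0)}=c_h$.

We check the other two hypotheses of Lemma~\ref{residue}. Integration over $E_\R^n$ is a $G'$-equivariant surjection $\Psi\mapsto\Psi^W$ from Schwartz functions on $V_\R^n$ to those on $W_\R^n$, see \cite[\S4.2]{FM2}. Let $\mathbf a_t\in G$ act by $t$ on $E$ and trivially on $W$. Then
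\[
\theta(\Psi^W,\widehat\phi)(g',1)=\lim_{t\to\infty}t^{-2n}\,\theta(\Psi,\phi)(g',\mathbf a_t).
\]
The transformation law of the right side under $\Sp(2n,\Z)$ does not depend on $\Psi$ or $t$. So $F^-$ has the same law as $F^+$.

Next, by \eqref{action}, the left side of \eqref{closed} is a sum of theta series for the polynomials
\[
\sum_{j\leq k}\omega(X_{jk})\,\alpha_E\big(\varphi^W_{0,[\sigma]}(\jmath_{jk}w)\big).
\]
These have $\GL(n)$-type $\tau=\la+2\varpi_n$, and they depend $\Orth(W)$-equivariantly on the restriction of $\alpha_E$ to $\Sc_{[\sigma]}(W_\C)$. By the Cauchy formula, this dependence is given by an $\Orth(W)$-map $\Sc_{[\sigma]}(\C^{2a})\to\Sc_\tau(\C^{2a})$. If $a=0$, the target is zero. If $a>0$, the sum in Lemma~\ref{weights} equals $|\sigma|-2$, so the map is zero. This proves \eqref{closed}.

Now Lemma~\ref{residue}, \eqref{PhiFplus} and \eqref{orth} give
\[
0=\langle\Phi F^+,\Phi F^-\rangle=\sum_h\langle b_h,c_h\rangle=\sum_h\|c_h\|^2.
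\]
So all $c_h$ vanish, and $\int_\eta e_2\wedge\Lambda(f,\phi_h)=\langle b_h,f\rangle=\langle c_h,f\rangle=0$.
\end{proof}

Together with Theorem~\ref{reps}, this completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{BMM}

\bibitem[BM]{BM} J. Bajpai and M. Moya Giusti, \emph{Ghost classes in $\Q$-rank two orthogonal Shimura varieties}, arXiv:1612.09348.

\bibitem[BMM]{BMM} N. Bergeron, J. Millson and C. Moeglin, \emph{Hodge type theorems for arithmetic manifolds associated to orthogonal groups}, Int. Math. Res. Not. (2017); arXiv:1110.3049.

\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[BZe]{BZe} J. H. Bruinier and S. Zemel, \emph{Special cycles on toroidal compactifications of orthogonal Shimura varieties}, Math. Ann. \textbf{384} (2022).

\bibitem[BZu]{BZu} J. H. Bruinier and R. Zuffetti, \emph{Lefschetz decompositions of Kudla--Millson theta functions}, Proc. Lond. Math. Soc. \textbf{133} (2026), e70196.

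\bibitem[BuS]{BuS} M. Burger and P. Sarnak, \emph{Ramanujan duals II}, Invent. Math. \textbf{106} (1991).

\bibitem[FM1]{FM1} J. Funke and J. Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. \textbf{128} (2006).

\bibitem[FM2]{FM2} J. Funke and J. Millson, \emph{Boundary behaviour of special cohomology classes arising from the Weil representation}, J. Inst. Math. Jussieu \textbf{12} (2013); numbering as in arXiv:0811.0856.

\bibitem[FM3]{FM3} J. Funke and J. Millson, \emph{The geometric theta correspondence for Hilbert modular surfaces}, Duke Math. J. \textbf{163} (2014).

\bibitem[FM4]{FM4} J. Funke and J. Millson, \emph{Spectacle cycles with coefficients and modular forms of half-integral weight}, in: Arithmetic geometry and automorphic forms, International Press, 2011.

\bibitem[GP]{GP} M. Goresky and W. Pardon, \emph{Chern classes of automorphic vector bundles}, Invent. Math. \textbf{147} (2002).

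\bibitem[GT]{GT} F. Greer and S. Tayou, \emph{Modularity of special cycles on Shimura varieties: a survey}, arXiv:2603.01251.

\bibitem[HC]{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups VI}, Amer. J. Math. \textbf{78} (1956).

\bibitem[HL]{HL} M. Harris and J.-S. Li, \emph{A Lefschetz property for subvarieties of Shimura varieties}, J. Algebraic Geom. \textbf{7} (1998).

\bibitem[HZ]{HZ} F. Hirzebruch and D. Zagier, \emph{Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math. \textbf{36} (1976).

\bibitem[Ho]{Ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[KV]{KV} M. Kashiwara and M. Vergne, \emph{On the Segal--Shale--Weil representations and harmonic polynomials}, Invent. Math. \textbf{44} (1978).

\bibitem[KM1]{KM1} S. Kudla and J. Millson, \emph{Tubes, cohomology with growth conditions and an application to the theta correspondence}, Canad. J. Math. \textbf{40} (1988).

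\bibitem[KM2]{KM2} S. Kudla and J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES \textbf{71} (1990).

\bibitem[Li]{Li} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. \textbf{428} (1992).

\bibitem[NS]{NS} E. Nelson and W. F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. \textbf{81} (1959).

\bibitem[Ra]{Ra} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. \textbf{51} (1984).

\bibitem[We1]{We1} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. \textbf{343} (1983).

\bibitem[We2]{We2} R. Weissauer, \emph{Stabile Modulformen und Eisensteinreihen}, Lecture Notes in Math. \textbf{1219}, Springer, 1986.

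\end{thebibliography}

\end{document}
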